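\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\Po}{\mathrm P_0}
\newcommand{\Pl}{\mathrm P_1}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\hG}{\widehat G}
\newcommand{\hS}{\widehat S}
\newcommand{\hW}{\widehat W}
\newcommand{\hF}{\widehat F}
\let\pa\partial \let\ga\gamma \let\ka\kappa \let\la\lambda
\let\om\omega \let\eps\varepsilon

\begin{document}

\title[Sharp pointwise bounds for the Landau equation]{Sharp pointwise bounds for the linearized Landau equation, from hard potentials to the Coulomb case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
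We estimate the Green's function of the linearized Landau equation pointwise in space and time for all potentials $-3\le\ga\le1$, including the Coulomb potential. Inside the finite Mach number region no velocity weight is needed, and the Green's function consists of a wave confined to the sound cone and a Huygens wave. At distance $d$ ahead of the sound front, the Huygens wave has size $t^{-2}\exp(-c\min\{d^2/t,d^\ka\})$, where $\ka=\min\{1,2/(1-\ga)\}$. Outside the finite Mach number region we find the decay for unweighted data and for each weight $e^{\alpha|\xi|^p}$, $p\le2$. Lower bounds show that all the exponents are optimal up to constant factors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The models}
The Landau equation for a density $F(t,x,\xi)$, $x,\xi\in\R^3$, is
\[
\pa_tF+\xi\cdot\nabla_xF=\nabla_\xi\cdot\int_{\R^3}\Phi(\xi-\xi_*)\big[F(\xi_*)\nabla F(\xi)-F(\xi)\nabla F(\xi_*)\big]d\xi_*,\qquad
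\Phi(z)=|z|^{\ga+2}\Big(I_3-\frac{z\otimes z}{|z|^2}\Big).
\]
We allow every $\ga\in[-3,1]$. The value $\ga=-3$ describes Coulomb collisions in a plasma. Put $F=\mu+\mu^{1/2}f$ with $\mu=(2\pi)^{-3/2}e^{-|\xi|^2/2}$. The terms linear in $f$ give
\begin{equation}\label{lin}
\pa_tf+\xi\cdot\nabla_xf=Lf,\qquad f(0)=f_0,
\end{equation}
where $L$ is written out in \eqref{Lform}. Its null space is $\mathcal N=\mathrm{span}\{1,\xi_1,\xi_2,\xi_3,|\xi|^2\}\mu^{1/2}$. We write $\Po$ for the orthogonal projection of $L^2_\xi$ onto $\mathcal N$, and $\Pl=\mathrm{Id}-\Po$.

The solution operator $\mathbb G^t$ of \eqref{lin} is convolution in $x$ with the Green's function
\[
G(t,x)=(2\pi)^{-3}\int_{\R^3}e^{ix\cdot\eta}\,\hG(t,\eta)\,d\eta,\qquad \hG(t,\eta)=e^{t(L-i\xi\cdot\eta)} .
\]
This is an operator in the variable $\xi$. For $t\ge1$ the integral converges on rapidly decreasing functions of $\xi$, by Lemma \ref{smooth} below.

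\subsection{Main results}
We write $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2_\xi$, and $\|\cdot\|$ for the operator norm on $L^2_\xi$. The norm of $L^2_{x,\xi}$ and the operator norm on that space are both written $\|\cdot\|_{L^2}$. Let $\jx=(1+|\xi|^2)^{1/2}$. Positive constants $c,C$ may change from line to line; $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

Let $\cc=\sqrt{5/3}$ be the sound speed, and let $\ka=\min\{1,\frac2{1-\ga}\}\in[\frac12,1]$, with $\ka=1$ for $\ga=1$. For $t\ge1$ define
\[
J(t,d)=\begin{cases}\min\{d^2/t,\ d^\ka\},&0\le d\le t,\\ (d/t)^2+d^\ka(d/t)^{\max\{\ga+1,0\}},&d>t.\end{cases}
\]
For $0\le p\le2$ and $r\ge t$, put $u=r/t$, $q=\max\{1,p\}$ and
\[
I_p(t,r)=u^p+\begin{cases}tu^{\ga+2},&-1\le\ga\le1,\\ \min\{tu^{\ga+2},\ r^\ka\},&-2\le\ga<-1,\\ \min\{tu^{\ga+2},\ r^\ka,\ t^{q/(q-2-\ga)}\},&-3\le\ga<-2.\end{cases}
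\]
The value $p=0$ corresponds to data without velocity weight.

\begin{theorem}\label{upper}
Let $-3\le\ga\le1$, $0\le p\le2$ and $\alpha>0$. For all $t\ge1$ and $x\in\R^3$, $G(t,x)$ extends to a bounded operator on $L^2_\xi$. There is $C=C(\ga,p,\alpha)$ such that the following hold.
\begin{enumerate}
\item For $|x|\le2\cc t$, with $d=\big||x|-\cc t\big|$,
\[
\|G(t,x)\|\le C\Big[t^{-2}\exp\Big(-\frac1C\min\Big\{\frac{d^2}t,\,d^\ka\Big\}\Big)+\one_{\{|x|\le\cc t\}}\,(t+|x|^2)^{-3/2}\Big].
\]
\item For $|x|\ge2\cc t$,
\[
\|G(t,x)e^{-\alpha|\xi|^p}\|\le C\,(|x|/t)^{m}\,e^{-I_p(t,|x|)/C}.
\]
Here $m$ is an absolute constant, and one can take $m=0$ unless $p=0$ and $\ga\le-2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{lower}
In the same setting there are $t_0$ and $C$ such that the following hold for $t\ge t_0$.
\begin{enumerate}
\item For $d=\cc t-|x|\ge\sqrt t$, with $A_0>0$ given by \eqref{Aj},
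\[
\|G(t,x)\|\asymp t^{-5/2}\,d\,e^{-d^2/(4A_0t)}+(t+|x|^2)^{-3/2}.
\]
\item For $\sqrt t\le d\le\cc t$,
\[
\sup_{d\le|x|-\cc t\le Cd}\|G(t,x)\|\ge t^{-2}\exp\Big(-C\min\Big\{\frac{d^2}t,\,d^\ka\Big\}\Big).
\]
\item For $r\ge2\cc t$,
\[
\sup_{r\le|x|\le Cr}\|G(t,x)e^{-\alpha|\xi|^p}\|\ge t^{-3}e^{-CI_p(t,r)}.
\]
The factor $t^{-3}$ can be omitted unless $p=0$ and $\ga\le-2$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Suppose that $f_0$ vanishes for $|x|\ge1$. Then $|f(t,x)|_2$ obeys the first bound of Theorem \ref{upper} multiplied by $\|f_0\|_{L^1_xL^2_\xi}$, and the second multiplied by $\|e^{\alpha|\xi|^p}f_0\|_{L^1_xL^2_\xi}$. Indeed, a unit translation changes only the constants in these bounds, and both have the form $e^{-ct^\ka}$ near $|x|=2\cc t$.

For the Coulomb potential, $\ka=\frac12$, $I_2\asymp(r/t)^2+r^{1/2}$ and $I_0\asymp1+\min\{t^{1/2},t^2/r\}$.
\end{remark}

\subsection{Review of previous works and significant points of the paper}
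The coercivity of $L$ is due to Degond and Lemou \cite{DL} and Guo \cite{Guo}. For time decay near a Maxwellian with very soft potentials, see \cite{SG,Strain,CM}; the Coulomb spectrum is studied in \cite{YY}.

Pointwise wave patterns were found for the compressible Navier--Stokes system in \cite{HZ,LW}, and for the hard sphere Boltzmann equation by Liu and Yu \cite{LY}. For cutoff hard potentials see \cite{LLY,LWW1,LWW2}. For cutoff soft potentials, \cite{LWW1,LLWW} give uniform time decay and spatial decay outside the finite Mach number region.

The closest work is that of Wang and Wu \cite{WW}, which treats \eqref{lin} for $-2\le\ga\le1$. Inside the finite Mach number region they obtain a Gaussian Huygens wave for $\ga\ge-1$, and a profile $(1+d^2/t)^{-N}$ for $-2\le\ga<-1$. Outside it they obtain the decay $e^{-c(|x|+t)^\ka}$, up to a factor $1+t$ and under a Gaussian weight when $\ga<-1$. For $\ga<-2$ there is no spectral gap, and they regard the pointwise fluid structure as out of reach.

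Our results contain those estimates and improve them in the following ways.
\begin{itemize}
\item The wave structure holds for $-3\le\ga<-2$ as well.
\item Inside the finite Mach number region the data need no velocity weight, even without a spectral gap. The particles that relax slowly are fast, and they leave the region. The Coulomb exponent is exactly the borderline for this argument; see \eqref{border}.
\item For $\ga<-1$ the algebraic Huygens profile is replaced by its true form. It is Gaussian up to $d=t^{1/(2-\ka)}$ and stretched exponential beyond. In particular, the hard sphere estimate with remainder $e^{-t/C}$ is false for $\ga<-1$.
\item Outside the finite Mach number region the decay is found for every $p\in[0,2]$. It is faster than exponential in $x$ when $\ga>-1$.
\item Each estimate has a matching lower bound. We know of no earlier lower bounds of this kind for \eqref{lin}.
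\end{itemize}
We do not identify the constants in the exponents ahead of the front, and the lower bounds there concern suprema over shells. When $p=0$ and $\ga\le-2$, the two outer bounds also differ by algebraic factors.

\subsection{Method of proof and plan of the paper}
We split $G=S+W$, where the particle wave $S$ is the Green's function of a damped kinetic diffusion. The remainder $W$ carries the fluid waves, and gains a Gaussian weight from the integral part of $L$.

No eigenvalue of $L-i\xi\cdot\eta$ is used. A Chapman--Enskog expansion of finite order describes $W$ up to $O(t^{-8})$, which suffices inside the sound cone. This step uses Kawashima's compensating function \cite{Kaw} and the time--velocity splitting of \cite{Caf,SG}. Ahead of the front we use the exponential weight method of Davies \cite{Dav}, with a bounded weight that moves exactly at the sound speed. Smoothing converts these $L^2$ estimates into pointwise ones.

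The lower bounds come from three mechanisms. Exponential tilting, as in Cram\'er's theorem, gives the Gaussian zone and the far field for $\ga>-1$. For $\ga\le-1$, a particle of speed $v$, whose Gaussian cost is $e^{-Cv^2}$, travels a distance $v^{1-\ga}$ and releases its energy as sound; this is an analogue of the one big jump principle \cite{Nag}. Finally, a particle can stay fast on a straight or circular path, and we estimate this by an entropy argument in the manner of \cite{DV}.

Section \ref{pre} collects the basic estimates. Sections \ref{in} and \ref{out} prove Theorem \ref{upper}, and Section \ref{low} proves Theorem \ref{lower}. The smoothing lemma is proved in Section \ref{hypo}.

\section{Preliminaries}\label{pre}

Let $\sigma=\Phi*\mu$. For a matrix $M$ write $M[y]=My\cdot\bar y$, and put $|g|_\sigma^2=\int(\sigma[\nabla g]+\jx^{\ga+2}|g|^2)d\xi$. The space with this norm is $L^2_\sigma$.

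\begin{lemma}[\cite{DL,Guo}]\label{known}
Let $-3\le\ga\le1$.
\begin{enumerate}[(i)]
\item The matrix $\sigma$ is smooth. It has the eigenvalue $\la_1\asymp\jx^\ga$ on $\R\xi$ and the eigenvalue $\la_2\asymp\jx^{\ga+2}$ on $\xi^\perp$, and $\nabla\cdot\sigma=-\la_1\xi$. As $|\xi|\to\infty$, $\la_1\sim2|\xi|^\ga$ and $\la_2\sim|\xi|^{\ga+2}$.
\item The operator $L$ is real and self-adjoint, and commutes with $O(3)$. Moreover
\begin{equation}\label{coer}
|\langle Lg,h\rangle|\lesssim|g|_\sigma|h|_\sigma,\qquad\langle-Lg,g\rangle\gtrsim|\Pl g|_\sigma^2.
\end{equation}
\end{enumerate}
\end{lemma}

Let $\mathsf k=-\sum\pa_{ij}\Phi_{ij}$. This is $2(\ga+3)|z|^\ga$ for $\ga>-3$, and $8\pi\delta_0$ for $\ga=-3$. Expanding the collision operator gives
\begin{equation}\label{Lform}
\begin{aligned}
Lg&=\nabla\cdot(\sigma\nabla g)-\tfrac14\la_1|\xi|^2g+\tfrac12\nabla\cdot(\sigma\xi)g+\widetilde Kg,\\
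\widetilde Kg(\xi)&=\mu^{1/2}(\xi)\int\big(\Phi(z)[\xi]-2|z|^{\ga+2}+\mathsf k(z)\big)(\mu^{1/2}g)(\xi-z)\,dz,
\end{aligned}
\end{equation}
and $\nabla\cdot(\sigma\xi)=\mathsf k*\mu=(2(\ga+3)+o(1))|\xi|^\ga$ at infinity.

Fix a smooth cut-off $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\beta=\varpi\chi(|\xi|/R_0)$ and
\[
\psi=\tfrac14\la_1|\xi|^2-\tfrac12\nabla\cdot(\sigma\xi)+\beta,\qquad\Lambda=\nabla\cdot\sigma\nabla-\psi,\qquad K=\widetilde K+\beta,
\]
so that $L=\Lambda+K$. We take $R_0$, and then $\varpi$, so large that $\psi\asymp\jx^{\ga+2}$ and, if $\ga\le-1$, that \eqref{AP} and \eqref{pos} below hold. Next we fix $a\in(0,\frac1{16}]$ with $16a^2\la_1|\xi|^2\le\psi/2$, and put
\[
w=e^{a|\xi|^2}.
\]
By \eqref{Lform} and Young's inequality, $w^2Kw^2$ is bounded on $L^2_\xi$.

Let $\mathbb S^t$, $\hS$ and $S$ be defined like $\mathbb G^t$, $\hG$ and $G$, with $\Lambda$ in place of $L$. Put $W=G-S$ and $\hW=\hG-\hS$. The operators $\hG$ and $\hS$ are contractions. Each is equal to its transpose for the bilinear form $\int gh\,d\xi$. The semigroup $\mathbb S^t$ preserves positivity.

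If $h=\mathbb S^sh_0$ and $z=e^\Theta h$ with $\Theta(s,x,\xi)$ real and locally Lipschitz, then
\begin{equation}\label{energy}
\frac12\frac d{ds}\|z\|_{L^2}^2+\iint\sigma[\nabla_\xi z]=\iint\big(\pa_s\Theta+\xi\cdot\nabla_x\Theta+\sigma[\nabla_\xi\Theta]-\psi\big)|z|^2 .
\end{equation}
The same identity holds for $\hS$ when $\Theta$ does not depend on $x$. Unbounded weights are handled by using $\min\{\Theta,n\}$ and letting $n\to\infty$.

The exponent $\ka$ enters through the inequality
\begin{equation}\label{kap}
\jx^{\ga+1}\gtrsim d^{\ka-1}\qquad\text{for }|\xi|\le d^{\ka/2},\ d\ge1 .
\end{equation}
We also use the following elementary properties, valid for $\theta\ge1$ and $r\ge t\ge1$:
\begin{equation}\label{Jprop}
\theta^{1/2}J(t,d)\lesssim J(t,\theta d)\lesssim\theta^3J(t,d),\qquad J(t,r)\ge t^\ka,\qquad I_p(t,r)\lesssim J(t,r)\asymp I_2(t,r).
\end{equation}
For the last one, note that $u^2+tu^{\ga+2}\ge r^\ka$ and $u^2+t^{2/|\ga|}\ge r^\ka$ when $\ga<-1$. Unless $p=0$ and $\ga\le-2$, the definition also gives $I_p(t,r)\gtrsim r^\delta$ for some $\delta>0$. This accounts for the statements on algebraic factors in both theorems.

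\begin{lemma}\label{basic}
For $t\ge0$, uniformly in $\eta$,
\[
\|\hS w^{-1}\|=\|w^{-1}\hS\|\lesssim e^{-ct^\ka},\qquad\|w\hW\|=\|\hW w\|\lesssim t,\qquad\|w\hS w^{-1}\|+\|w\hG w^{-1}\|\lesssim1+t .
\]
\end{lemma}

\begin{proof}
The equalities follow by transposition. Taking $\Theta=a|\xi|^2$ in \eqref{energy} gives $\|w\hS w^{-1}\|\le1$. Since $\hW(t)=\int_0^t\hS(t-s)K\hG(s)\,ds$, the second and third estimates follow.

For the first, let $t\ge1$ and $\Theta=\min\{a|\xi|^2+\eps st^{\ka-1},\,at^\ka\}$. Where the minimum is less than $at^\ka$, we have $|\xi|\le t^{\ka/2}$. So \eqref{kap} gives $\pa_s\Theta+\sigma[\nabla\Theta]\le\psi$ for small $\eps$. Finally, $\Theta(0)\le a|\xi|^2$ and $\Theta(t)\gtrsim t^\ka$.
\end{proof}

The next lemma is proved in Section \ref{hypo}.

\begin{lemma}[Smoothing]\label{smooth}
There is an absolute constant $m$ such that, for $t\ge\frac12$,
\[
\|\hG(t,\eta)\jx^{-m}\|+\|\hS(t,\eta)\jx^{-m}\|\lesssim\langle\eta\rangle^{-10}.
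\]
\end{lemma}

The semigroup property gives
\begin{equation}\label{split}
\hW(t)=\hG(t/2)\hW(t/2)+\hW(t/2)\hS(t/2).
\end{equation}
Hence, by the two lemmas,
\begin{equation}\label{Whigh}
\|\hW(t,\eta)\|\lesssim t\langle\eta\rangle^{-10}\qquad(t\ge1).
\end{equation}
So for $t\ge1$ the operators $t^{-1}W(t,x)$ and $S(t,x)\jx^{-m}$ are uniformly bounded and uniformly Lipschitz in $x$. The following lemma applies to them.

\begin{lemma}\label{interp}
Let $T(x)$ be an operator-valued function with Lipschitz constant at most $\ell$, where $\ell\ge1$. Let $\mathbb T$ be convolution with $T$, and suppose that $\mathsf n=\|\one_{B(x,1)}\mathbb T\one_{B(0,1)}\|_{L^2}\le2$. Then $\|T(x)\|\lesssim\ell\,\mathsf n^{1/4}$.
\end{lemma}

\begin{proof}
Test $\mathbb T$ on $\eps^{-3}\one_{B(0,\eps)}g$ and $\eps^{-3}\one_{B(x,\eps)}g'$, where $g,g'$ are unit vectors of $L^2_\xi$. This gives $\|T(x)\|\lesssim\ell\eps+\eps^{-3}\mathsf n$ for $0<\eps\le1$. Optimize in $\eps$.
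\end{proof}

\section{Wave inside the finite Mach number region}\label{in}

In this section $t\ge t_0$ is large. We write $\eta=k\om$ with $\om\in S^2$, and $\Xi=\xi\cdot\om$. The operator $\Po\Xi\Po$ on $\mathcal N$ has the eigenvalues $a_0=\cc$, $a_1=-\cc$ and $a_2=a_3=0$, with normalized eigenvectors
\[
E_{0},E_1=\Big(\frac{|\xi|^2}{\sqrt{30}}\pm\frac{\xi\cdot\om}{\sqrt2}\Big)\mu^{1/2},\qquad E_2=\frac{|\xi|^2-5}{\sqrt{10}}\mu^{1/2},\qquad E_3=(e\cdot\xi)\mu^{1/2}\quad(e\perp\om,\ |e|=1).
\]
For $g\in\mathcal N$, $\Pl\Xi g=0$ holds only if $g\in\mathbb C\mu^{1/2}$. Since $\ga+2\ge-1$, we also have
\begin{equation}\label{tv}
|h|_\sigma^2\ge\langle R\rangle^{-1}\big(|h|_2^2-e^{-2aR^2}|wh|_2^2\big).
\end{equation}
We use this with $R=t^{1/10}$.

\subsection{Short waves}

\begin{lemma}\label{short}
If $|\eta|\ge t^{-2/5}$, then $\|\hG(t/2,\eta)w^{-1}\|\lesssim t^{-18}$.
\end{lemma}

\begin{proof}
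Consider the real antisymmetric operator of finite rank
\[
\mathcal C=\Po\Xi\Pl-\Pl\Xi\Po+\delta\big(\langle\cdot,\Xi\mu^{1/2}\rangle\mu^{1/2}-\langle\cdot,\mu^{1/2}\rangle\Xi\mu^{1/2}\big).
\]
On $\mathcal N$, the form $\langle(\mathcal C\Xi-\Xi\mathcal C)g,g\rangle$ is $2|\Pl\Xi g|_2^2$ plus $\delta$ times a form that equals $2$ at $g=\mu^{1/2}$. It is therefore positive definite for small $\delta>0$.

Let $k=|\eta|$, $|wg|_2\le1$ and $h(s)=\hG(s,\eta)g$. Then
\[
\frac d{ds}\langle i\mathcal Ch,h\rangle=k\langle(\mathcal C\Xi-\Xi\mathcal C)h,h\rangle+2\,\mathrm{Re}\langle i\mathcal CLh,h\rangle
\ge ck|\Po h|_2^2-Ck|\Pl h|_\sigma^2-C|\Pl h|_\sigma|h|_\sigma .
\]
For small $\eps$, the functional $\mathcal E=|h|_2^2-\frac{\eps k}{1+k^2}\langle i\mathcal Ch,h\rangle$ satisfies $\mathcal E\asymp|h|_2^2$ and, by \eqref{coer},
\[
\mathcal E'\le-c\frac{k^2}{1+k^2}|h|_\sigma^2\le-ct^{-4/5}|h|_\sigma^2 .
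\]
By Lemma \ref{basic}, $|wh(s)|_2\lesssim t$ for $s\le t$. Now \eqref{tv} gives $\mathcal E(t/2)\lesssim e^{-ct^{1/10}}+t^2e^{-2at^{1/5}}$.
\end{proof}

\subsection{Long waves}
Let $\mathcal G$ be the space of $g$ such that $e^{b|\xi|^2}g\in L^2_\xi$ for all $b<2a$. It is stable under multiplication by polynomials.

The operator $L$ is invertible on $\mathcal G\cap\mathcal N^\perp$. Indeed, for $g$ in this space, \eqref{coer} and the Lax--Milgram lemma give $h\in L^2_\sigma$ with $\Po h=0$ and $Lh=g$. Then $\Lambda h=g-Kh\in\mathcal G$. Testing with $e^{2\Theta}h$, where $\Theta=\min\{b|\xi|^2,n\}$, shows that $h\in\mathcal G$. In particular the numbers
\begin{equation}\label{Aj}
A_j=\langle(-L)^{-1}\Pl\Xi E_j,\Pl\Xi E_j\rangle,\qquad j=0,1,2,3,
\end{equation}
are positive. By symmetry they do not depend on $\om$, and $A_0=A_1$.

Let $U_0:\mathcal N\to\mathcal G$ be the inclusion. Define $B_j(\eta):\mathcal N\to\mathcal N$ and $U_j(\eta):\mathcal N\to\mathcal G\cap\mathcal N^\perp$ by
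\[
B_j=-i\Po(\xi\cdot\eta)U_{j-1},\qquad LU_j=i\Pl(\xi\cdot\eta)U_{j-1}+\sum_{l=1}^{j-1}U_{j-l}B_l .
\]
These are homogeneous polynomials of degree $j$ in $\eta$, equivariant under $O(3)$. Put $U=\sum_{j=0}^{50}U_j$ and $B=\sum_{j=1}^{50}B_j$. By construction,
\begin{equation}\label{CE}
(L-i\xi\cdot\eta)U-UB=O(|\eta|^{51}).
\end{equation}

Let $k$ be real and small, of either sign. The matrix $B(k\om)$ commutes with the stabilizer of $\om$ in $O(3)$. So it is a scalar $\varrho_3(k)$ on the plane spanned by the vectors $E_3$, and it preserves $\mathrm{span}\{E_0,E_1,E_2\}$. Its matrix in the basis $E_0,E_1,E_2$ does not depend on $\om$, and after division by $k$ it equals $-i\,\mathrm{diag}(\cc,-\cc,0)+O(k)$. These three eigenvalues are distinct, and $B_2(\om)=\Po\Xi L^{-1}\Pl\Xi$. Hence
\begin{equation}\label{spec}
e^{sB(k\om)}=\sum_{j=0}^3e^{s\varrho_j(k)}\Pi_j(k,\om),\qquad\varrho_j(k)=-ia_jk-A_jk^2+O(k^3).
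\end{equation}
Here $\varrho_j$ and $\Pi_j$ are analytic in $k$, $\Pi_j$ is a polynomial in $\om$, and $\Pi_j(0,\om)$ is the orthogonal projection onto the span of the vectors $E_j$. In particular $\|e^{sB}\|\lesssim1$ for $s\ge0$.

With $T$ denoting the transpose, define
\[
U^\dagger=(U^TU)^{-1}U^T,\qquad\hF(s,\eta)=Ue^{sB}U^\dagger .
\]

\begin{lemma}\label{long}
We have $\|\hW(t,\eta)-\one_{\{|\eta|\le t^{-2/5}\}}\hF(t,\eta)\|\lesssim t^{-8}\langle\eta\rangle^{-5}$.
\end{lemma}

\begin{proof}
Let $|\eta|\le t^{-2/5}$ and $s\le t$. By \eqref{CE} and Duhamel's formula,
\begin{equation}\label{right}
\hG(s)U=Ue^{sB}+O(t^{-19}).
\end{equation}
Transposing gives $U^T\hG(s)=e^{sB^T}U^T+O(t^{-19})$. Multiplying this by $U$ gives $U^TUe^{sB}=e^{sB^T}U^TU+O(t^{-19})$. Therefore
\begin{equation}\label{left}
U^\dagger\hG(s)=e^{sB}U^\dagger+O(t^{-19}).
\end{equation}

Let $|wg|_2\le1$ and $h(s)=\hG(s)(g-UU^\dagger g)$. Then $|wh|_2\lesssim t$, and $U^\dagger h=O(t^{-19})$ by \eqref{left}. Since $|U^\dagger h-\Po h|_2\lesssim|\eta||h|_\sigma$, we get $|h|_\sigma\lesssim|\Pl h|_\sigma+t^{-19}$. By \eqref{coer} and \eqref{tv},
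\[
\frac d{ds}|h|_2^2\le-ct^{-1/10}|h|_2^2+Ct^{-38}.
\]
Thus $|h(t/2)|_2\lesssim t^{-18}$. Together with \eqref{right}, this shows that
\begin{equation}\label{GF}
\|(\hG(t/2)-\hF(t/2))w^{-1}\|\lesssim t^{-18}.
\end{equation}

We now use \eqref{split}. By Lemma \ref{basic}, its second term is $O(te^{-ct^\ka})$ and $\|w\hW(t/2)\|\lesssim t$. For $|\eta|>t^{-2/5}$, the first term is $O(t^{-17})$ by Lemma \ref{short}. For $|\eta|\le t^{-2/5}$, by \eqref{GF} it equals
\[
\hF(t/2)\big(\hG(t/2)-\hS(t/2)\big)+O(t^{-17})=\hF(t)+O(t^{-17}),
\]
where we used \eqref{left}, Lemma \ref{basic} and the boundedness of $U^\dagger w$. Taking the geometric mean with \eqref{Whigh} for large $\eta$ finishes the proof.
\end{proof}

\subsection{Fluid waves}
Let $G_0(t,x)$ be the Green's function of the linearized Navier--Stokes approximation, defined by
\[
\hG_0(t,k\om)=\sum_{j=0}^3e^{-ia_jkt-A_jk^2t}\,\Pi_j(0,\om)\Po .
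\]
With $r=|x|$ and $y=(r-\cc t)/\sqrt t$, put
\[
\mathcal H_n=t^{-2}\langle y\rangle^ne^{-y^2/(4A_0)},\qquad\mathcal R=(t+r^2)^{-3/2}.
\]

\begin{proposition}\label{fluid}
There is $N$ such that, for $t\ge t_0$ and $|x|\le2\cc t$,
\[
\|G_0(t,x)\|\lesssim\mathcal H_1+\mathcal R,\qquad\|W(t,x)-G_0(t,x)\|\lesssim t^{-1/2}(\mathcal H_N+\mathcal R).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{long} and \eqref{spec},
\[
W(t,x)=\frac1{2(2\pi)^3}\sum_{j=0}^3\int_{S^2}\int_{-t^{-2/5}}^{t^{-2/5}}e^{ik\om\cdot x+t\varrho_j(k)}\,U\Pi_jU^\dagger\,k^2\,dk\,d\om+O(t^{-8}).
\]
The operator $e^{t(\varrho_j+ia_jk+A_jk^2)}U\Pi_jU^\dagger$ is an analytic function of the two variables $tk^3$ and $k$, which are both at most $t^{-1/5}$ in modulus. Up to $O(t^{-8})$, it is a finite sum of terms $(tk^3)^lk^{l'}\mathcal M(\om)$ with $\mathcal M$ an operator-valued polynomial. Extending the $k$-integral of these terms to $\R$ costs $O(e^{-ct^{1/5}})$.

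Let $\Gamma_j(\zeta)=(4\pi A_jt)^{-1/2}e^{-\zeta^2/(4A_jt)}$ and $n=3l+l'$. Each term becomes
\begin{equation}\label{Z}
Z=\frac{(-i)^{n+2}t^l}{4\pi}\int_{-1}^1M(z)\,\Gamma_j^{(n+2)}(rz-a_jt)\,dz,
\end{equation}
where $M(z)$ is the mean of $\mathcal M$ over the circle $\om\cdot x=rz$. It is a polynomial in $z$ whose degree and coefficients are bounded uniformly in $x$. The terms with $l=l'=0$ add up to $G_0$.

If $r\le\sqrt t$, then $\|Z\|\lesssim t^{l-(n+3)/2}=t^{-(l+l')/2}t^{-3/2}$. If $r\ge\sqrt t$, integrate by parts $n+2$ times in $z$. The remaining integral is $O(t^lr^{-n-3})$. The boundary terms are bounded by multiples of $t^lr^{-\nu-1}|\Gamma_j^{(n+1-\nu)}(\pm r-a_jt)|$ with $0\le\nu\le n+1$. Hence
\[
\|Z\|\lesssim t^{-(l+l')/2}\Big[r^{-3}+\frac1{rt}\sum_\pm\langle y_\pm\rangle^{n+1}e^{-y_\pm^2/(4A_j)}\Big],\qquad y_\pm=\frac{\pm r-a_jt}{\sqrt t}.
\]
The bracket is $O(r^{-3})$ unless $a_j\ne0$ and $r\ge\cc t/2$, and then it is $O(\mathcal H_{n+1}+r^{-3})$. So $\|Z\|\lesssim t^{-(l+l')/2}(\mathcal H_{n+1}+\mathcal R)$ in every case. Since $\mathcal R\gtrsim t^{-3}$, the errors $O(t^{-8})$ are absorbed.
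\end{proof}

\section{Wave outside the finite Mach number region}\label{out}

\subsection{Weighted energy estimate ahead of the sound front}
For an operator $\mathbb T$ on $L^2_{x,\xi}$ that commutes with translations in $x$, let
\[
\mathsf N(\mathbb T;r)=\sup_{\om\in S^2}\|\one_{\{x\cdot\om\ge r\}}\mathbb T\one_{\{x\cdot\om\le0\}}\|_{L^2}.
\]

\begin{proposition}\label{front}
Let $\mathbb T^s$ be $\mathbb G^s$ or $\mathbb S^s$. For $t\ge1$, $0\le s\le t$ and $d>0$,
\[
\mathsf N(\mathbb T^sw^{-1};\cc s+d)\lesssim t^2e^{-cJ(t,d)}.
\]
\end{proposition}

\begin{proof}
We may assume $d\ge1$. Let $f=\mathbb T^sf_0$, where $f_0$ is supported in $x\cdot\om\le0$ and $\|wf_0\|_{L^2}=1$. Then $\|wf\|_{L^2}\lesssim t$ by Lemma \ref{basic}. Let $\mathcal L$ be $L$ or $\Lambda$ accordingly; in both cases $\langle-\mathcal Lz,z\rangle\gtrsim|\Pl z|_\sigma^2$.

For $k>0$ and $v=\cc$ or $v=d/(2t)$, put
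\[
\Theta=k\min\{(x\cdot\om-vs)_+,\,d/2\},\qquad z=e^\Theta f .
\]
Then $z(0)=f_0$, and $\Theta=kd/2$ on $x\cdot\om\ge\cc s+d$. Also
\[
\frac12\frac d{ds}\|z\|_{L^2}^2=\int\Big[\langle\mathcal Lz,z\rangle+k\one_{\{0<x\cdot\om-vs<d/2\}}\langle(\xi\cdot\om-v)z,z\rangle\Big]dx .
\]
If the right side is at most $\la\|z\|_{L^2}^2+\delta e^{kd}$ with $\la,\delta\ge0$, Gronwall's inequality gives
\begin{equation}\label{gron}
\|\one_{\{x\cdot\om\ge\cc s+d\}}f(s)\|_{L^2}^2\le e^{2\la t}\big(e^{-kd}+2t\delta\big).
\end{equation}
We make three choices of $v$ and $k$.

\emph{Step 1.} Take $v=\cc$, $kd=\eps\min\{d^2/t,d^\ka\}$ and $R=d^{\ka/2}$. Since $\Po(\xi\cdot\om-\cc)\Po\le0$,
\[
\langle(\xi\cdot\om-\cc)z,z\rangle\le C|z|_2|\Pl z|_\sigma+\int|\xi||\Pl z|^2d\xi .
\]
By \eqref{kap}, $k|\xi|\lesssim\eps\jx^{\ga+2}$ for $|\xi|\le R$. So for small $\eps$,
\begin{equation}\label{davies}
\langle\mathcal Lz,z\rangle+k\langle(\xi\cdot\om-\cc)z,z\rangle\le Ck^2|z|_2^2+k\int_{|\xi|>R}|\xi||\Pl z|^2d\xi .
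\end{equation}
The last term is at most $Ce^{kd-aR^2}|wf|_2^2$. Thus \eqref{gron} holds with $\la=Ck^2$ and $\delta=Ct^2e^{-ad^\ka}$. Since $k^2t\le\eps kd$, its right side is at most $Ct^3e^{-kd/2}$ for small $\eps$. This proves the proposition for $d\le u_0t$, for any fixed $u_0$.

\emph{Step 2.} Let $d\ge u_0t$. Take $v=d/(2t)$ and $kd=av^2/2$, so that $k\le v$. Then
\[
k\langle(\xi\cdot\om-v)z,z\rangle\le\int_{|\xi|>v}|\xi|^2|z|^2d\xi\lesssim e^{kd-av^2}|wf|_2^2 .
\]
With $\la=0$, the right side of \eqref{gron} is at most $Ct^3e^{-av^2/2}$.

\emph{Step 3.} Let $d\ge u_0t$ and $\ga>-1$. Take $v=d/(2t)$ and $k=\eps v^{\ga+1}$. Then $k(\xi\cdot\om-v)\le\eps\jx^{\ga+2}\le\psi$, so \eqref{gron} holds with $\la=\|K\|$ and $\delta=0$. For large $u_0$ its right side is at most $e^{-ct(d/t)^{\ga+2}}$.

For $d\ge u_0t$, the best of these bounds gives the result.
\end{proof}

The transpose of $w^{-1}\mathbb S^s$ is $\mathbb S^sw^{-1}$ conjugated by $x\mapsto-x$. Hence the two operators have the same $\mathsf N$. In the formula
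\[
\mathbb G^t-\mathbb S^t=\int_0^t(\mathbb G^{t-s}w^{-1})(wKw)(w^{-1}\mathbb S^s)\,ds,
\]
split the intermediate position at $x\cdot\om=\cc s+d/2$. Proposition \ref{front} gives $\mathsf N(\mathbb G^t-\mathbb S^t;\cc t+d)\lesssim t^3e^{-cJ(t,d)}$. By Lemma \ref{interp} with $\ell=Ct$,
\begin{equation}\label{Wfront}
\|W(t,x)\|\lesssim t^2e^{-cJ(t,|x|-\cc t)}\qquad(t\ge1,\ |x|\ge\cc t).
\end{equation}

\subsection{The particle wave}

\begin{proposition}\label{particle}
Let $t\ge1$, $r=\max\{|x|,2\cc t\}$ and $u=r/t$. Then $S(t,x)$ is bounded on $L^2_\xi$, and
\[
\|S(t,x)e^{-\alpha|\xi|^p}\|\lesssim u^me^{-cI_p(t,r)}.
\]
\end{proposition}

\begin{proof}
For $v\in\{1,2,4,\dots\}$, let $\one_v$ be the indicator of $v\le\jx<2v$, and let
\[
\mathsf n_v=\|\one_{B(x,1)}\mathbb S^t\one_v\one_{B(0,1)}\|_{L^2}\le1 .
\]
Write $J=J(t,r)$. We claim that
\begin{equation}\label{three}
\mathsf n_v\lesssim e^{4av^2-cJ},\qquad\mathsf n_v\le e^{-c\min\{v^2,\,tv^{\ga+2}\}},\qquad\mathsf n_v\lesssim e^{-cv}\quad\text{if }v\ge2u .
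\end{equation}
The first bound follows from Lemma \ref{basic} if $|x|\le2\cc t$, and otherwise from Proposition \ref{front} and \eqref{Jprop}.

For the second, use \eqref{energy} with
\[
\Theta=\eps\min\big\{v\,\mathrm{dist}(\jx,[v,2v])+sv^{\ga+2},\ v^2/2\big\}.
\]
Where the minimum is less than $v^2/2$, we have $\jx\asymp v$. So $\pa_s\Theta+\sigma[\nabla\Theta]\lesssim\eps\jx^{\ga+2}$, which is at most $\psi$ for small $\eps$. The weight $\Theta$ vanishes on the data, and $\Theta(t)\ge\eps\min\{tv^{\ga+2},v^2/2\}$.

For the third, take $\Theta(s,x',\xi)=-\eps|x'+(t-s)\xi|/t$. It is constant along free trajectories and $|\nabla_\xi\Theta|\le\eps$, so the right side of \eqref{energy} is nonpositive. We have $\Theta(0)\le-\eps(v-2)$ on the data, and $\Theta(t)\ge-\eps(u+1)$ on $B(x,1)$. This proves \eqref{three}.

Next we show that, for all $v$,
\begin{equation}\label{claim}
v^p-\log\mathsf n_v\ge cI_p(t,r)-C .
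\end{equation}
If $v^2\le\eps J$ with $\eps$ small, use the first bound in \eqref{three} and $J\gtrsim I_p$. Otherwise $v^2\gtrsim J\ge u^2$. If also $v^2\le tv^{\ga+2}$, the second bound suffices. In the remaining case, the left side of \eqref{claim} is at least
\[
c\big(v^p+tv^{\ga+2}+v\one_{\{v\ge2u\}}\big)-C .
\]
If $\ga\ge-2$ or $v\le2u$, the bracket is $\gtrsim u^p+tu^{\ga+2}$. If $\ga<-2$ and $v\ge2u$, it is $\gtrsim v^q+tv^{\ga+2}\gtrsim u^p+t^{q/(q-2-\ga)}$. This proves \eqref{claim}.

Lemma \ref{interp} gives $\|S(t,x)\one_v\|\lesssim v^m\mathsf n_v^{1/4}$. By \eqref{claim} and the third bound in \eqref{three},
\[
\|S(t,x)e^{-\alpha|\xi|^p}\|\lesssim\sum_vv^me^{-cv^p}\mathsf n_v^{1/4}\lesssim e^{-cI_p}\sum_vv^m\mathsf n_v^{1/8}\lesssim u^me^{-cI_p}.
\]
The case $p=0$ gives the boundedness.
\end{proof}

For $p=0$ and $\ga<-2$, the last entry in the definition of $I_0$ is $t^{1/|1+\ga|}$. For these $\ga$,
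\begin{equation}\label{border}
\frac1{|1+\ga|}\ge\frac2{1-\ga}\quad\Longleftrightarrow\quad\ga\ge-3 .
\end{equation}
Hence $I_0(t,2\cc t)\gtrsim t^\ka$ throughout our range, and
\begin{equation}\label{Sin}
\|S(t,x)\|\lesssim e^{-ct^\ka}\qquad(t\ge1,\ |x|\le2\cc t).
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{upper}]
Both $W(t,x)$ and $S(t,x)$ are bounded operators. Part (2) follows from \eqref{Wfront}, \eqref{Jprop} and Proposition \ref{particle}.

For $1\le t\le t_0$, part (1) follows from \eqref{Whigh} and \eqref{Sin}. For $t\ge t_0$, Proposition \ref{fluid} and \eqref{Sin} give
\[
\|G(t,x)\|\lesssim t^{-2}e^{-cd^2/t}+\mathcal R .
\]
This proves (1) for $|x|\le\cc t$. For $\cc t<|x|\le2\cc t$ we have $\mathcal R\lesssim t^{-3}$. We also have $\|G(t,x)\|\lesssim t^2e^{-cJ(t,d)}$, by \eqref{Wfront} and \eqref{Sin}. It remains to note that
\[
\min\{t^{-3},t^2e^{-cJ}\}\le(t^{-3})^{4/5}(t^2e^{-cJ})^{1/5}=t^{-2}e^{-cJ/5}.\qedhere
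\]
\end{proof}

Taking $p=2$ and $\alpha=a$, and using \eqref{Jprop}, we obtain in particular
\begin{equation}\label{Gw}
\|G(t,x)w^{-1}\|\lesssim t^{-2}e^{-cJ(t,|x|-\cc t)}\qquad(t\ge1,\ |x|\ge\cc t).
\end{equation}

\section{Lower bounds (Proof of Theorem \ref{lower})}\label{low}

Throughout this section $t\ge t_0$ is large.

\subsection{Behind the sound front}
Let $r=|x|\le\cc t-\sqrt t$. We have $t^{-1/2}\mathcal H_N=o(\mathcal H_1+\mathcal R)$ uniformly as $t\to\infty$, as one sees by treating $|y|\le\log t$ and $|y|>\log t$ separately. By Proposition \ref{fluid} and \eqref{Sin}, part (1) follows once we show $\|G_0\|\gtrsim\mathcal H_1+\mathcal R$. We compute three matrix elements from \eqref{Z}.

For $g=|\xi|^2\mu^{1/2}/\sqrt{15}$,
\[
\langle G_0g,g\rangle=-\frac{\Gamma_0'(r-\cc t)+\Gamma_0'(r+\cc t)}{4\pi r}.
\]
Its modulus is $\gtrsim\mathcal H_1$ for $r\ge\cc t/2$. For smaller $r$ we have $\mathcal H_1\lesssim\mathcal R$.

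Next, $\langle G_0E_2,E_2\rangle=(4\pi A_2t)^{-3/2}e^{-r^2/(4A_2t)}$. This is $\gtrsim\mathcal R$ for $r\le C_1\sqrt t$, for any fixed $C_1$.

Finally, for $g=(e\cdot\xi)\mu^{1/2}$ with $e$ a unit vector orthogonal to $x$,
\[
\langle G_0g,g\rangle=-\frac1{8\pi}\int_{-1}^1\big[(1+z^2)\Gamma_3''(rz)+(1-z^2)\Gamma_0''(rz-\cc t)\big]dz .
\]
Integrate by parts twice. The first summand contributes $-(1+o(1))/(4\pi r^3)$ as $r/\sqrt t\to\infty$. The second contributes $O(r^{-2}\Gamma_0(r-\cc t))$, which is $o(\mathcal H_1+\mathcal R)$ for $r\ge\sqrt t$. This covers $r\ge C_1\sqrt t$ with $C_1$ large, and proves part (1).

\subsection{Ahead of the sound front}
We first reduce the problem to one space dimension. For a probability density $\phi_0\in C_c^\infty(\R)$ and $g\in w^{-1}L^2_\xi$, let $f(s,y,\xi)$ solve
\begin{equation}\label{1d}
\pa_sf+\xi_1\pa_yf=Lf,\qquad f(0)=\phi_0(y)g(\xi),\qquad y\in\R .
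\end{equation}
Comparing Fourier transforms gives $f(t,y)=\int_{\R^3}\phi_0(y-x_1)G(t,x)g\,dx$. From now on $E_0$ is taken with $\om=e_1$. Note that $(\xi_1-\cc)E_0$ is a nonzero element of $\mathcal N^\perp$.

\begin{lemma}\label{transfer}
Let $d\ge\sqrt t$, $J=J(t,d)$ and $\mathrm{supp}\,\phi_0\subset[-d,d]$. Suppose that
\[
|wg|_2\le e^{C_0J},\qquad\int_{\cc t+2d}^\infty|f(t,y)|_2\,dy\ge e^{-C_0J}.
\]
Then $|G(t,x)g|_2\ge t^{-2}e^{-CJ}$ at some $x$ with $d\le|x|-\cc t\le Cd$, where $C$ depends only on $C_0$ and $\ga$.
\end{lemma}

\begin{proof}
We have $J\ge1$ and $\int_{x_1\ge\cc t+d}|G(t,x)g|_2dx\ge e^{-C_0J}$. For $d'\ge\sqrt t$, the cap $\{x_1\ge\cc t,\ |x|\le\cc t+d'\}$ has volume $\lesssim(t+d')d'^2\lesssim t^2J(t,d')^6$. Sum \eqref{Gw} over dyadic $d'$ and use \eqref{Jprop}. This shows that, for large $C$, the region $|x|\ge\cc t+Cd$ contributes at most $\frac12e^{-C_0J}$ to the integral. The rest of the domain has volume $\lesssim t^2J^6$.
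\end{proof}

\begin{lemma}[The Gaussian zone]\label{gauss}
There is $\eps_0\in(0,1)$ such that part (2) of Theorem \ref{lower} holds when $1\le d^2/t\le\eps_0d^\ka$.
\end{lemma}

\begin{proof}
Here $d\le t$ and $J=J(t,d)=d^2/t$. We will choose constants in the order $A$, $M$, $\eps_0$, $t_0$, with $A\ge1$ and $A\eps_0$ small. Put
\[
k=Ad/t\le A\eps_0d^{\ka-1},\qquad R=d^{\ka/2},\qquad b=(\xi_1-\cc)\one_{\{|\xi|\le R\}}.
\]
Since $R^2\ge t^{\ka/2}$ and $k\ge t^{-1/2}$, the operator $\Po b\Po$ differs from $\Po(\xi_1-\cc)\Po$ by $o(k)$ as $t\to\infty$. So the proof of \eqref{davies} gives
\begin{equation}\label{top}
L+2kb\le Ck^2 .
\end{equation}
Let $g_1=(\xi_1-\cc)E_0$ and $g_0=E_0+\delta kg_1$. Then
\[
\langle(L+kb)g_0,g_0\rangle\ge k^2\big(2\delta|g_1|_2^2-C\delta^2-o(1)\big).
\]
Fix $\delta$ small. Then $g=g_0/|g_0|_2$ satisfies $|wg|_2\lesssim1$ and $\langle(L+kb)g,g\rangle\ge c_1k^2$. The constants so far do not depend on $A$.

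Let $\phi_0(y)=k\phi(ky)$, where $\phi$ is a fixed even smooth probability density supported in $[-1,1]$. Note that $1/k\le d$. Let $\tilde f$ solve $\pa_s\tilde f+b\pa_y\tilde f=L\tilde f$ with $\tilde f(0)=\phi_0g$. Since $b$ is bounded, $e^{\theta y}\tilde f$ solves the same equation with $L+\theta b$ in place of $L$, for every real $\theta$. By the spectral theorem and Jensen's inequality,
\[
\int e^{ky}\langle\tilde f(t,y),g\rangle dy=\langle e^{t(L+kb)}g,g\rangle\int e^{ky}\phi_0\,dy\ge e^{c_1A^2J}.
\]
On the other hand, $\|\tilde f(t)\|_{L^2}\lesssim k^{1/2}$, and $\|e^{2ky}\tilde f(t)\|_{L^2}\lesssim k^{1/2}e^{CA^2J}$ by \eqref{top}. By the Cauchy--Schwarz inequality, the regions $y\le2d$ and $y\ge Md$ contribute at most $Ce^{2AJ}$ and $Ce^{(CA^2-MA)J}$ to the integral. Choosing $A$ and then $M$ large, we get
\[
\int_{2d}^{Md}|\tilde f(t,y)|_2\,dy\ge e^{-MAJ}.
\]

Finally, Duhamel's formula and Lemma \ref{basic} give
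\[
\|f(t,\cdot+\cc t)-\tilde f(t)\|_{L^2}\le\int_0^t\|(\xi_1-\cc)\one_{\{|\xi|>R\}}\pa_yf\|_{L^2}\,ds\lesssim t^2e^{-aR^2/2}.
\]
Since $R^2\ge\max\{J/\eps_0,t^{\ka/2}\}$, this is at most $\frac12(Md)^{-1/2}e^{-MAJ}$ for small $\eps_0$ and large $t_0$. Lemma \ref{transfer} now applies.
\end{proof}

\begin{lemma}[Sound emitted by a fast particle]\label{jump}
Let $\ga\le-1$ and $d^2/t\ge d^\ka$. Then
\[
\sup_{d\le|x|-\cc t\le Cd}\|G(t,x)e^{-\alpha|\xi|^2}\|\ge t^{-2}e^{-CJ(t,d)}.
\]
\end{lemma}

\begin{proof}
For a small constant $\eps$, put
\[
T=\min\{t,\eps d^{1-\ka/2}\},\qquad v=40d/T .
\]
Then $v$ is large, $v^2\asymp J(t,d)$ and $Tv^\ga=40dv^{\ga-1}\le\eps$. If $T<t$, then $Tv^\ga$ is a positive constant depending only on $\eps$ and $\ga$.

Let $\rho_0\lesssim v^{-3}$ be a smooth probability density supported in $|\xi-ve_1|\le v/4$. Let $g=\mu^{-1/2}\rho_0$, and let $\phi_0$ be supported in $[-1,1]$. Then $|wg|_2+|e^{\alpha|\xi|^2}g|_2\le e^{Cv^2}$. By Lemma \ref{transfer}, it suffices to show that the solution of \eqref{1d} satisfies
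\begin{equation}\label{goal}
\int\varphi_t(y)\langle f(t,y),E_0\rangle dy\ge1,\qquad\varphi_s(y)=\varphi\Big(\frac{y-\cc s}d\Big).
\end{equation}
Here $\varphi\in C_c^\infty(2,63)$ is fixed, with $0\le\varphi\le1$ and $\varphi=1$ on $[3,62]$.

Let $h$ solve \eqref{1d} with $\Lambda$ in place of $L$. Put $\rho=\mu^{1/2}h\ge0$ and $\bar\rho=\int\rho\,dy=\mu^{1/2}e^{s\Lambda}g$. For a test function $\zeta$,
\[
\frac d{ds}\iint\rho\zeta=\iint\rho\,(\pa_s+\xi_1\pa_y+\mathcal A)\zeta,\qquad
\mathcal A=\mu^{-1/2}\Lambda\mu^{1/2}=\sigma:\nabla^2-2\la_1\xi\cdot\nabla-\beta .
\]

\emph{Step 1: the size of the source $Kh$.} Let $P=\mu^{-1/2}E_0=|\xi|^2/\sqrt{30}+\xi_1/\sqrt2$. By Lemma \ref{known}, $2\la_1|\xi|^2-\mathrm{tr}\,\sigma\sim2|\xi|^{\ga+2}$. So, with $R_0$ large,
\begin{equation}\label{AP}
-\mathcal AP=\tfrac2{\sqrt{30}}\big(2\la_1|\xi|^2-\mathrm{tr}\,\sigma\big)+\sqrt2\,\la_1\xi_1+\beta P\ge c\jx^{\ga+2}-C\beta .
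\end{equation}
Taking $\zeta=1$ and then $\zeta=P$, which is bounded below, we get
\begin{equation}\label{mom}
\int\bar\rho\,d\xi\le1,\qquad\int_0^\infty\!\!\int\beta\bar\rho\,d\xi\,ds\le1,\qquad\int_0^\infty\!\!\int\jx^{\ga+2}\bar\rho\,d\xi\,ds\lesssim v^2 .
\end{equation}
For $e^\Theta=\mu^{1/2}\jx^{3/2}$ we have, with $R_0$ and $\varpi$ large,
\begin{equation}\label{pos}
\psi-\sigma[\nabla\Theta]=\beta-\tfrac12\nabla\cdot(\sigma\xi)+\la_1|\xi|^2\big(\tfrac32\jx^{-2}-\tfrac94\jx^{-4}\big)\gtrsim\jx^{-3},
\end{equation}
because the middle expression is $(|\ga|+o(1))|\xi|^\ga$ at infinity. So \eqref{energy} gives
\[
\int_0^\infty|\bar\rho|_2^2\,ds\lesssim|\jx^{3/2}\rho_0|_2^2\lesssim1 .
\]
By Lemma \ref{basic}, we also have $|\bar\rho(s)|_2\lesssim e^{Cv^2-c\sqrt s}$. Use the Cauchy--Schwarz inequality for $s\le Cv^4$, and the last bound for larger $s$. This gives $\int_0^\infty|\bar\rho|_2ds\lesssim v^2$.

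The Fourier transform of $h$ in $y$ satisfies $|\mu^{1/2}\hat h(s,\eta,\xi)|\le\bar\rho(s,\xi)$. Splitting \eqref{Lform} at $|z|=1$, we get $|K\hat h|_2\lesssim\int\jx^{\ga+2}\bar\rho\,d\xi+|\bar\rho|_2$. Therefore
\begin{equation}\label{source}
\sup_{\eta\in\R}\int_0^\infty|K\hat h(s,\eta)|_2\,ds\lesssim v^2 .
\end{equation}

\emph{Step 2: acoustic propagation.} The function $z(s)=e^{i\cc\eta s}\hG(s,\eta e_1)E_0-E_0$ satisfies $z(0)=0$ and
\[
z'=\big(L-i\eta(\xi_1-\cc)\big)z-i\eta(\xi_1-\cc)E_0 .
\]
The source is orthogonal to $\mathcal N$. So \eqref{coer} gives $\frac d{ds}|z|_2^2\lesssim\eta^2$, and hence $|z(s)|_2\lesssim|\eta|\sqrt s$.

Insert $\hat f(t)=\hat h(t)+\int_0^t\hG(t-s)K\hat h(s)ds$ into \eqref{goal} by Plancherel's formula, and move $\hG$ onto $E_0$ by transposition. Since $KE_0=-\Lambda E_0$, we have $\langle Kh,E_0\rangle=\int(-\mathcal AP)\rho\,d\xi$. Using \eqref{source} and $\int|\eta||\hat\varphi_0(\eta)|d\eta\lesssim1/d$, we obtain
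\begin{equation}\label{main}
\int\varphi_t\langle f(t),E_0\rangle dy=\iint\varphi_tP\rho(t)+\int_0^t\!\!\iint\varphi_s(-\mathcal AP)\rho(s)\,ds+O\Big(\frac{v^2\sqrt t}d\Big).
\end{equation}
The error is $o(v^2)$, because $\sqrt t/d\le d^{-\ka/2}$. By \eqref{AP} and \eqref{mom}, the negative parts of the two integrands contribute $O(1)$.

\emph{Step 3: free flight.} Let
\[
\zeta=\chi\big(4|\xi-ve_1|/v\big)\,\chi\big(|y-s\xi_1|/d\big).
\]
Then $(\pa_s+\xi_1\pa_y)\zeta=0$, and $\zeta=1$ on the support of the data. For $s\le T$ we have $s/d\le40/v$. So $|\nabla^j_\xi\zeta|\lesssim v^{-j}$ and $|\mathcal A\zeta|\lesssim v^\ga$, with constants independent of $\eps$. Fixing $\eps$ small, we get
\[
\iint\rho\zeta\ge1-CTv^\ga\ge\tfrac12\qquad(s\le T).
\]
For $T/2\le s\le T$, on the support of $\zeta$ we have $|\xi|\asymp v$ and $3d\le y-\cc s\le62d$, so $\varphi_s=1$ there.

If $T=t$, the first integral in \eqref{main} is therefore at least $cv^2-C$. If $T<t$, the second is at least $cTv^{\ga+2}-C$, and $Tv^{\ga+2}\gtrsim v^2$. In both cases \eqref{goal} holds for large $t_0$.
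\end{proof}

\subsection{Outside the finite Mach number region}
In this subsection $r\ge2\cc t$ and $u=r/t$.

\begin{lemma}\label{hard}
If $\ga>-1$, then $\sup_{r\le|x|\le Cr}\|G(t,x)e^{-\alpha|\xi|^p}\|\ge e^{-CI_p(t,r)}$.
\end{lemma}

\begin{proof}
Let $g$ be a fixed real smooth bump, translated to the ball $B(4ue_1,1)$, with $|g|_2=1$. Then $\langle Lg,g\rangle\ge-Cu^{\ga+2}$ and $\langle\xi_1g,g\rangle\ge3u$. So $\langle(L+k\xi_1)g,g\rangle\ge2ku$ for $k=Au^{\ga+1}$ with $A\ge1$ a large constant.

For imaginary $\theta$,
\[
\int e^{\theta x_1}\langle G(t,x)g,g\rangle dx=\langle e^{t(L+\theta\xi_1)}g,g\rangle .
\]
The left side is entire in $\theta$, by Theorem \ref{upper}. So is the right side, since $\xi_1$ is form bounded with respect to $L$ with relative bound zero \cite[Chapters VII and IX]{Kato}. At $\theta=k$, Jensen's inequality shows that the integral is at least $e^{2kr}$.

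By Theorem \ref{upper}, the region $|x|\le r$ contributes $O(r^3e^{kr})$, and the region $|x|\ge Cr$ contributes $O(1)$ for large $C$. Since $kr\ge r$ is large, $|G(t,x)g|_2\ge e^{-C'kr}$ at some $x$ with $r\le|x|\le Cr$. Finally, $kr=Atu^{\ga+2}$ and $|e^{\alpha|\xi|^p}g|_2\le e^{Cu^p}$.
\end{proof}

\begin{lemma}[Particles that stay fast]\label{path}
Let $v\ge2u$. Put $Y=tv^{\ga+2}$ if $v=2u$, and $Y=tv^{\ga+2}+v^{-\ga}/t$ if $v>2u$. Then
\[
\sup_{r\le|x|\le3r}\|S(t,x)e^{-\alpha|\xi|^p}\|\gtrsim t^{-3}e^{-C(v^p+Y)}.
\]
\end{lemma}

\begin{proof}
Choose a path $X(s)$ with $X(0)=0$ and $|X(t)|=2r$, whose velocity $V=\dot X$ has constant modulus $v$. If $v=2u$, take a segment. Otherwise take a circular arc of angle less than $2\pi$, so that $\dot V\perp V$ and $|\dot V|\le2\pi v/t$.

Fix a real $\phi\in C_c^\infty(B(0,\frac13))$ with $\int\phi^2=1$, and put
\[
\zeta=t^{-3/2}\,\phi\big(\xi-V(s)\big)\,\phi\Big(\frac{x-X(s)-s(\xi-V(s))}t\Big).
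\]
Then $(\pa_s+\xi\cdot\nabla_x+\dot V\cdot\nabla_\xi)\zeta=0$, $\|\zeta\|_{L^2}=1$ and $\|\nabla_\xi\zeta\|_{L^2}\lesssim1$ for $s\le t$. On the support of $\zeta$, the component of $\dot V$ along $\xi$ is $O(|\dot V|/v)$. Hence $\sigma^{-1}[\dot V]\lesssim v^{-\ga-2}|\dot V|^2$ there.

Let $h_0=\phi_1(x)g(\xi)$ be smooth and equal to $1$ on the support of $\zeta(0)$, with $0\le\phi_1\le\one_{B(0,t)}$ and $0\le g\le\one_{B(V(0),1)}$. The solution $h=\mathbb S^sh_0$ is nonnegative, and it is smooth by hypoellipticity. For $\delta>0$, the function $\ell=\log(h+\delta)$ satisfies
\[
(\pa_s+\xi\cdot\nabla_x)\ell\ge\nabla\cdot(\sigma\nabla\ell)+\sigma[\nabla\ell]-\psi,
\]
where $\nabla=\nabla_\xi$. Integrating by parts and completing squares,
\begin{align*}
\frac d{ds}\iint\zeta^2\ell&\ge\iint\big(\zeta^2\sigma[\nabla\ell]-2\zeta\,\sigma\nabla\zeta\cdot\nabla\ell+\zeta^2\dot V\cdot\nabla\ell-\psi\zeta^2\big)\\
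&\ge-\iint\big(2\sigma[\nabla\zeta]+\tfrac12\zeta^2\sigma^{-1}[\dot V]+\psi\zeta^2\big)\ge-CY/t .
\end{align*}
Initially $\iint\zeta^2\ell\ge0$. By Jensen's inequality and $\delta\to0$, we get $\iint\zeta^2(t)h(t)\ge e^{-CY}$.

So $|h(t,x')|_2\gtrsim e^{-CY}$ at some $x'$ with $|x'-X(t)|\le t$. Since $h(t)=\phi_1*S(t,\cdot)g$, we have $|S(t,x)g|_2\gtrsim t^{-3}e^{-CY}$ at some $x$ with $|x-X(t)|\le2t\le r$. Finally, $|e^{\alpha|\xi|^p}g|_2\lesssim e^{Cv^p}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of parts (2) and (3) of Theorem \ref{lower}]
For part (2), Lemma \ref{gauss} leaves only the case $d^2/t>\eps_0d^\ka$. If $\ga\le-1$, apply Lemma \ref{jump} with $d/\eps_0$ in place of $d$. If $\ga>-1$, then $d\asymp t$, and we apply Lemma \ref{hard} with $r=2\cc t$ and $p=0$.

For part (3), Lemma \ref{hard} leaves only the case $\ga\le-1$. Write $J=J(t,r)$ and $I=I_p(t,r)$, and let $C_1>2$ be a large constant. If $J\le C_1I$, apply Lemma \ref{jump} with $d=r$.

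Suppose that $J>C_1I$. When $\ga<-1$, the minimum in the definition of $I$ is then not $r^\ka$. Otherwise $r^\ka\le tu^{\ga+2}$ would give $u^2\le r^\ka$, and so $J\le2I$. Two cases remain.
\begin{itemize}
\item If $I=u^p+tu^{\ga+2}$, take $v=2u$ in Lemma \ref{path}.
\item Otherwise $\ga<-2$ and $I=u^p+v_1^q$, where $v_1=t^{1/(q-2-\ga)}$. Then $tv_1^{\ga+2}=v_1^q\le tu^{\ga+2}$, so $v_1\ge u$. Also $v_1^{-\ga}/t=v_1^{2-q}\le v_1^q$. Take $v=2v_1$ in Lemma \ref{path}.
\end{itemize}
In both cases $\|S(t,x)e^{-\alpha|\xi|^p}\|\gtrsim t^{-3}e^{-CI}$ at some $x$ with $r\le|x|\le3r$, and $C$ does not depend on $C_1$. At that point $\|W(t,x)\|\lesssim e^{-cJ}$, by \eqref{Wfront} and \eqref{Jprop}. Since $J\ge\max\{C_1I,t^\ka\}$, the contribution of $W$ is negligible for large $C_1$ and $t_0$. Constant prefactors are absorbed in the exponent because $I\ge1$.
\end{proof}

\section{Smoothing effect (Proof of Lemma \ref{smooth})}\label{hypo}

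We use a simple form of the hypoelliptic estimate of Bouchut \cite{Bou}. We may assume $|\eta|\ge1$.

\emph{Step 1: a transport estimate.} Suppose that $z\in L^2_sH^1_\xi$ and $(\pa_s+i\xi\cdot\eta)z=\Psi\in L^2_sH^{-1}_\xi$ on $\R\times\R^3$. We claim that
\begin{equation}\label{avg}
\|z\|^2_{L^2_{s,\xi}}\lesssim|\eta|^{-1/3}\big(\|z\|^2_{L^2_sH^1_\xi}+\|\Psi\|^2_{L^2_sH^{-1}_\xi}\big).
\end{equation}
Take the Fourier transform in $s$, with dual variable $\tau$, and put $y=(\tau+\xi\cdot\eta)/|\eta|$. Then $i|\eta|y\tilde z=\tilde\Psi$. For $0<\eps\le1$,
\[
|\tilde z|_2^2=\int\frac{\eps^2}{y^2+\eps^2}|\tilde z|^2d\xi+\frac1{i|\eta|}\Big\langle\tilde\Psi,\frac y{y^2+\eps^2}\tilde z\Big\rangle
\lesssim\eps|\tilde z|_{H^1}^2+\frac1{\eps^2|\eta|}|\tilde\Psi|_{H^{-1}}|\tilde z|_{H^1}.
\]
For the first term we used the trace inequality on the planes $y=\text{const}$. Choosing $\eps=|\eta|^{-1/3}$ and integrating in $\tau$ gives \eqref{avg}.

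\emph{Step 2: gain of decay in $\eta$.} Let $h(s)$ be $\hG(s,\eta)g$ or $\hS(s,\eta)g$, let $\mathcal L$ be $L$ or $\Lambda$ accordingly, and let $l\ge0$. For $e^\Theta=\jx^l$, the function $\sigma[\nabla\Theta]$ is bounded, and so is the operator $\jx^lK$. So \eqref{energy} gives
\begin{equation}\label{poly}
|\jx^lh(s_2)|_2^2+\int_{s_1}^{s_2}|\jx^lh|_\sigma^2\,ds\lesssim|\jx^lh(s_1)|_2^2\qquad(0\le s_1\le s_2\le1).
\end{equation}
Since $\jx^{-3}\lesssim\la_1,\la_2,\psi\lesssim\jx^3$, we also have
\[
|\jx^lh|_{H^1}+|\jx^l\mathcal Lh|_{H^{-1}}\lesssim|\jx^{l+5}h|_\sigma .
\]
Put $s_0=1/120$, and fix a nonzero $\zeta\in C_c^\infty(0,s_0)$. Apply \eqref{avg} to $z=\zeta(s)\jx^lh$, and use \eqref{poly} with $l$ and with $l+5$. We obtain
\[
|\jx^lh(s_0)|_2\lesssim\|z\|_{L^2_{s,\xi}}\lesssim|\eta|^{-1/6}|\jx^{l+5}g|_2 .
\]
Iterating sixty times gives $|h(1/2)|_2\lesssim|\eta|^{-10}|\jx^{300}g|_2$. Both semigroups are contractions, so the lemma holds for all $t\ge\frac12$, with $m=300$.\qed

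\end{document}
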